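\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The maximal order type of the graphs of tree-width at most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we compute, for every $k$, the maximal order type of the finite graphs of tree-width at most $k$ under the minor relation. For $k\geq 3$ it is $\vt_0\vt_1\ldots\vt_{k-1}(\Om_k^k+\Om_k^2)$, where the $\vt_j$ are iterated collapsing functions. For the series-parallel graphs ($k=2$) it is $\vt_0\vt_1(\Om_2^2)$. The work of Friedman, Robertson and Seymour gives only the limit of these ordinals. As a consequence, the minor theorem for series-parallel graphs is not provable by full bar induction.
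\end{abstract}

\section{Introduction}

Robertson and Seymour \cite{RS} proved that the class $\TW_k$ of finite graphs of tree-width at most $k$ is well-quasi-ordered by the minor relation. This bounded graph minor theorem is among the best known theorems of ordinary mathematics with a high logical strength. Friedman, Robertson and Seymour \cite{FRS} showed that the statement for all $k$ is equivalent to Friedman's theorem on labelled trees with gap-condition \cite{Simpson}, and so to the well-foundedness of $\psi_0(\Om_\om)$. It is therefore unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$, although each single instance is provable there. Krombholz and Rathjen \cite{KR} survey these results and extend them to other parts of the Graph Minors series.

The usual measure for a single well-quasi-order is its maximal order type \cite{dJP}. It has been computed for many classes of trees, by Schmidt \cite{Schmidt}, Rathjen and Weiermann \cite{RW} and Hasegawa \cite{Hasegawa}. Van der Meeren, Rathjen and Weiermann \cite{VRW} reached the Howard-Bachmann ordinal with a class of trees with two labels and gap-condition. So what is the maximal order type of $\TW_k$? The equivalence in \cite{FRS} shows that these ordinals approach $\psi_0(\Om_\om)$ from below, but it does not identify them. To our knowledge, the value was not known for any $k\geq2$.

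We answer this question for all $k$:
\[
o(\TW_k)=\begin{cases}
\eps_0 & \text{if } k=1,\\
\vt_0\vt_1(\Om_2^2) & \text{if } k=2,\\
\vt_0\vt_1\ldots\vt_{k-1}(\Om_k^k+\Om_k^2) & \text{if } k\geq3.
\end{cases}
\]
Every part of this formula has a meaning for graphs. There is one collapsing function for each size $1,\dots,k$ of a separator. The summand $\Om_k^k$ comes from joining a new vertex to a $k$-clique, which creates $k$ new $k$-cliques. The summand $\Om_k^2$ comes from gluing two graphs along a $k$-clique. An initial segment of length $\Om_k^2$ is spent on ordinal addition and exponentiation, and for $k\geq3$ this loss is absorbed.

Both bounds translate between graphs and terms, as in \cite{FRS}, but now neither a unit of width nor an argument of an operation may be wasted. For the lower bound we use graphs that are glued together from $(k+1)$-cliques. Their minors are so rigid that an embedding of terms can be read off. For the upper bound we describe the graphs that exclude a given minor by $k$ nested fixed points, in which only the two operations above matter. Ordinal assignments to fixed point expressions go back to \cite{Schmidt,Hasegawa}, and the recipe of evaluating the generating operator at $\Om$ and collapsing the result is that of \cite{VRW}. For the gap-condition as an iterated fixed point, see Freund \cite{Freund}. We prove the bounds that we need directly.

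\section{Preliminaries}

\subsection{Well-quasi-orders}

\begin{definition}
A quasi-order $Q$ is a \textbf{well-quasi-order} (wqo) if every infinite sequence $(x_i)$ in $Q$ has indices $i<j$ with $x_i\leq x_j$. Its \textbf{maximal order type} $o(Q)$ is the supremum of the order types of its linear extensions, after equivalent elements are identified. The \textbf{left set} of $a\in Q$ is $L_Q(a):=\{x\in Q: a\not\leq x\}$. A \textbf{quasi-embedding} is a map $e$ such that $e(x)\leq e(y)$ implies $x\leq y$. By $Q^*$ we denote the finite sequences over $Q$ with the Higman ordering.
\end{definition}

We write $\oplus$ for the natural sum. The ordinal $o(Q)$ is also the rank of the tree of finite bad sequences in $Q$.

\begin{theorem}[de Jongh-Parikh \cite{dJP}, Schmidt \cite{Schmidt}]\label{thm:wqo}\
\begin{enumerate}
\item If all left sets of $Q$ are wqo's, then $Q$ is a wqo and $o(Q)=\sup_a\,(o(L_Q(a))+1)$.
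\item If $Q$ is the union of wqo's $Q_1,\dots,Q_n$, then it is a wqo and $o(Q)\leq o(Q_1)\oplus\dots\oplus o(Q_n)$.
\item If $P$ quasi-embeds into a wqo $Q$, then $P$ is a wqo and $o(P)\leq o(Q)$.
\item If $Q$ is a wqo, then so is $Q^*$, and $o(Q^*)\leq\om^{\om^{o(Q)+1}}$.
\end{enumerate}
\end{theorem}

We will use two kinds of terms. In both, every symbol has a \textbf{level} in $\{1,\dots,k\}$. The level of a term $t$ is that of its outermost symbol, and $\lh(t)$ is its number of symbols. An occurrence of a subterm in $t$ is \textbf{$i$-accessible} if all symbols strictly above it have level at least $i$.

\subsection{Minors and tree-width}

Graphs are finite and simple. A \textbf{model} of $H$ in $G$ assigns to the vertices of $H$ disjoint connected vertex sets of $G$, the \textbf{branch sets}, such that the branch sets of adjacent vertices are joined by an edge. If there is a model, then $H$ is a \textbf{minor} of $G$. An \textbf{$i$-graph} is a graph with a sequence of $i$ distinct roots. For a \textbf{rooted minor} between $i$-graphs, the branch set of the $l$-th root has to contain the $l$-th root.

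For tree-decompositions we refer to \cite[Chapter 12]{Diestel}. The class $\TW_k$, ordered by the minor relation, consists of the graphs that have a tree-decomposition with bags of size at most $k+1$. These are the subgraphs of the \textbf{$k$-trees}, which arise from a $k$-clique by repeatedly joining a new vertex to an existing $k$-clique. The \textbf{adhesion set} of an edge of a decomposition tree is the intersection of the bags at its ends. The nodes whose bags meet a connected vertex set form a subtree, and that vertex set meets the adhesion set of every edge of this subtree. In rooted trees, the root is on top.

\begin{theorem}[Thomas \cite{Thomas}, see also \cite{BD}]\label{thm:thomas}
Every $G\in\TW_k$ has a tree-decomposition with bags of size at most $k+1$ and the following property. If $Z_1,Z_2$ are subsets of size $i$ of the bags at nodes $x_1,x_2$, possibly equal, then either $G$ has $i$ disjoint $Z_1$--$Z_2$ paths, or some edge on the path from $x_1$ to $x_2$ has an adhesion set of size less than $i$.
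\end{theorem}

\subsection{Collapsing functions}

Fix $k\geq2$. We iterate the $\vt$-function of \cite{RW} one cardinal at a time, as in \cite{Wilken}. Let $\Om_0:=0$ and $\Om_j:=\aleph_j$ for $j>0$. For a set $A$ of ordinals, $A<\ga$ means that all its elements are below $\ga$.

Put $E(\al):=\{\al\}$ if $\al$ is an $\eps$-number. Otherwise put $E(\al):=\bigcup_l E(\al_l)$, where $\om^{\al_1}+\dots+\om^{\al_m}$ with $m\geq0$ is the Cantor normal form of $\al$. For an $\eps$-number $\ga$ we have $\al<\ga$ iff $E(\al)<\ga$. Furthermore, $E(\om^\al)=E(\al)$ and
\[E(\be)\subseteq E(\al+\be)\subseteq E(\al)\cup E(\be)=E(\al\oplus\be).\]

\begin{definition}
We define $O_j$, $K_j$ and $\vt_j$ for $j=k-1,\dots,0$. The set $O_j$ and the finite sets $K_j\al$ of \textbf{coefficients} are generated as follows.
\begin{enumerate}
\item $\Om_k\in O_j$ and $K_j\Om_k:=\emptyset$. Every $\eps$-number $\ga<\Om_{j+1}$ is in $O_j$, and $K_j\ga:=\{\ga\}$.
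\item If $\al$ is not an $\eps$-number and $E(\al)\subseteq O_j$, then $\al\in O_j$ and $K_j\al:=\bigcup_{\ga\in E(\al)}K_j\ga$.
\item If $j<l<k$ and $\xi\in O_j\cap\Om_{l+2}$, then $\vt_l\xi\in O_j$ and $K_j\vt_l\xi:=K_j\xi$.
\end{enumerate}
For $\xi\in O_j\cap\Om_{j+2}$, let $\vt_j\xi$ be the least $\eps$-number $\ga\geq\Om_j$ such that $K_j\xi<\ga$, and $\vt_j\eta<\ga$ for all $\eta\in O_j\cap\xi$ with $K_j\eta<\ga$.
\end{definition}

Note that $O_j\subseteq O_l$ for $j<l$. The next lemma, applied to the indices above $j$, shows that $K_j$ is well-defined.

\begin{lemma}\label{lem:theta}
Let $\xi$ and $\eta$ be in the domain of $\vt_j$.
\begin{enumerate}
\item $K_j\xi<\vt_j\xi$ and $\Om_j\leq\vt_j\xi<\Om_{j+1}$.
\item If $\eta<\xi$ and $K_j\eta<\vt_j\xi$, then $\vt_j\eta<\vt_j\xi$. In particular, $\vt_j$ is injective.
\item If $K_j\xi=\emptyset$, then every $\eps$-number $\ga$ with $\Om_j\leq\ga<\vt_j\xi$ is the value of $\vt_j$ at an argument below $\xi$.
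\end{enumerate}
\end{lemma}
\begin{proof}
For $\ga<\Om_{j+1}$ there are fewer than $\Om_{j+1}$ ordinals $\eta\in O_j$ with $K_j\eta<\ga$. Since $\Om_{j+1}$ is regular and uncountable, closing off in $\om$ steps gives $\vt_j\xi<\Om_{j+1}$ by induction on $\xi$. The rest of the first two assertions is immediate. In the third, the minimality of $\vt_j\xi$ gives an $\eta<\xi$ with $K_j\eta<\ga\leq\vt_j\eta$. For the least such $\eta$, the ordinal $\ga$ satisfies the condition that defines $\vt_j\eta$. Hence $\ga=\vt_j\eta$.
\end{proof}

We have $\vt_j0=\Om_j$ for $0<j<k$, so $K_j\Om_l=\emptyset$ for $j<l\leq k$. For $\al<\Om_{j+1}$ we have $K_j\al=E(\al)$. It is convenient to shift the innermost function:
\[\chi(\Om_k^2+\xi):=\vt_{k-1}\xi.\]
As $\xi$ and $\Om_k^2+\xi$ have the same coefficients, Lemma \ref{lem:theta} also holds for $\chi$ in place of $\vt_{k-1}$.

\begin{definition}
Let $\Theta_{k-1}:=\chi(\Om_k^k+\Om_k^2)$ and $\Theta_j:=\vt_j\Theta_{j+1}$ for $j<k-1$. Let $O$ be the least set that contains $\Om_k$, every $\al$ with $E(\al)\subseteq O$, and $\vt_j\xi$ for all $j<k$ and $\xi\in O\cap\Om_{j+2}$.
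\end{definition}

Thus $\Theta_0$ is the ordinal announced in the introduction, and $K_j\Theta_l=\emptyset$ for $j<l$. The set $O$ is contained in every $O_j$. It contains all $\al<\Theta_0$, by induction on $\al$. Indeed, an $\eps$-number $\al<\Theta_0$ equals some $\vt_0\eta$, and $\eta$ is generated from $\Om_k$ and the ordinals in $K_0\eta<\al$.

\section{The maximal order type of forests}

The case $k=1$ is elementary and probably folklore. We include it because it shows the plan of the general proof.

\begin{theorem}\label{thm:forests}
$o(\TW_1)=\eps_0$.
\end{theorem}
\begin{proof}
For a rooted tree $T$ with immediate subtrees $T_1,\dots,T_m$, put $|T|:=\om^{|T_1|}\oplus\dots\oplus\om^{|T_m|}$. Contracting an edge does not increase this value. The values of the trees of height at most $n$ form an initial segment of $\eps_0$, and these segments exhaust $\eps_0$. For such a tree, let $T^+$ arise by attaching two paths with $n+1$ edges to the root. Together they form the unique longest path of $T^+$, whose middle vertex is the root. So if $S^+$ is a minor of $T^+$, then $S$ is a rooted minor of $T$, and $|S|\leq|T|$. This gives $o(\TW_1)\geq\eps_0$.

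Let $R_0:=\emptyset$. Let $R_{b+1}$ consist of the trees formed by a path starting at the root, with trees of $R_b$ attached to it by edges to their roots. Under rooted minors, $R_{b+1}$ quasi-embeds into $(R_b^*)^*$, so $o(R_b)<\eps_0$ for all $b$. A tree outside $R_{b+1}$ has two incomparable vertices whose subtrees lie outside $R_b$. Hence a tree outside $R_b$ has the complete binary tree of height $b$ as a rooted minor. Every forest is a minor of a complete binary tree. So every left set of $\TW_1$ quasi-embeds into some $R_b^*$, and Theorem \ref{thm:wqo} gives $o(\TW_1)\leq\eps_0$.
\end{proof}

\section{The maximal order type of $\TW_k$ with $k\geq2$}

In this section we show $o(\TW_k)=\Theta_0$. We write $\Om$ for $\Om_k$.

\subsection{Lower bound}

\subsubsection{From ordinals to terms}

A model may permute the vertices of a clique. We therefore generate ordinals by symmetric functions.

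\begin{definition}
For $\al_1\leq\dots\leq\al_m<\Om$, write $\al_l=\delta_1+\dots+\delta_l$ and put $\pi(\al_1,\dots,\al_m):=\Om^{m-1}\delta_1+\dots+\Om^0\delta_m$. For sorted arguments, let
\begin{align*}
\bar f(\al_1,\dots,\al_k)&:=\begin{cases}
\al_k+\om^{\al_{k-1}} & \text{if }\pi(\al_1,\dots,\al_k)<\Om^2,\\
\chi(\pi(\al_1,\dots,\al_k)) & \text{otherwise,}
\end{cases}\\
\bar g(\al_1,\al_2)&:=\chi(\Om^k+\pi(\al_1,\al_2)).
\end{align*}
Extend $\bar f$ and $\bar g$ to symmetric functions.
\end{definition}

\begin{lemma}\label{lem:mono}
The functions $\bar f$ and $\bar g$ are weakly increasing in each argument, and their values are at least as large as their arguments.
\end{lemma}
\begin{proof}
Let $\vec\al\leq\vec\be$ componentwise. This remains true after sorting, and the first place where the tuples differ shows $\pi(\vec\al)\leq\pi(\vec\be)$. If the value at $\vec\be$ comes from the first clause for $\bar f$, then so does the value at $\vec\al$, and the claims are clear. Otherwise it is an $\eps$-number above the differences $\delta_l$ of $\vec\be$. It is then above the entries of $\vec\be$, and so above the entries and differences of $\vec\al$. The claims follow from this and Lemma \ref{lem:theta}(2).
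\end{proof}

Let $\lambda_0:=0$ and $\lambda_{n+1}:=\bar g(\lambda_n,\lambda_n)=\chi(\Om^k+\Om\lambda_n)$. This sequence is strictly increasing. For $n\geq1$, put $\Theta^n_{k-1}:=\lambda_n$ and $\Theta^n_j:=\vt_j\Theta^n_{j+1}$ for $j<k-1$. Again $K_j\Theta^n_l=\emptyset$ for $j<l$.

\begin{lemma}\label{lem:approx}
For every $j<k$, the ordinals $\Theta^n_j$ increase strictly with supremum $\Theta_j$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:theta}(2) gives $\Theta^n_j<\Theta^{n+1}_j<\Theta_j$. We show by downward induction on $j$ that $\ga:=\sup_n\Theta^n_j$ satisfies the condition that defines $\Theta_j$. Let $j=k-1$, $\Om^2\leq\zeta<\Om^k+\Om^2$ and $K_{k-1}\zeta<\ga$. For large $n$ we have $K_{k-1}\zeta<\lambda_n$. Hence $\zeta<\Om^k+\Om\lambda_n$ and $\chi\zeta<\lambda_{n+1}$. Now let $j<k-1$, $\eta\in O_j\cap\Theta_{j+1}$ and $K_j\eta<\ga$. For large $n$ we have $\eta<\Theta^n_{j+1}$ and $K_j\eta<\Theta^n_j$. Hence $\vt_j\eta<\Theta^n_j$.
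\end{proof}

For the rest of the lower bound, fix $n\geq1$. Call $\al\in O\cap\Om$ \textbf{small} if $K_j\al<\Theta^n_j$ for all $j<k$. All ordinals below $\Theta^n_0$ are small, and all small ordinals are below $\lambda_n$.

We use terms over a constant $0$, a $k$-ary symbol $f$ and a binary symbol $g$, all of level $k$, and unary symbols $d_i$ of level $i$ for $1\leq i<k$. The value $|t|$ of a term, when defined, is obtained by reading $f$, $g$ and $d_i$ as $\bar f$, $\bar g$ and $\vt_{i-1}$.

\begin{definition}
For small $\al$ we define a term $t(\al)$ with value $\al$. Let $t(0):=0$.
\begin{enumerate}
\item Suppose that $\al>0$ is not an $\eps$-number. Let $\om^\mu$ be the last summand of its Cantor normal form. Let $\nu$ be the sum of the other summands, or $\nu:=\mu$ if there are none. Put $t(\al):=f(0,\dots,0,t(\mu),t(\nu))$.
\item Suppose $\al=\chi\zeta$. Then $\zeta<\Om^k+\Om^2$ by Lemma \ref{lem:theta}(3), so $\zeta$ has the form $\pi(\al_1,\dots,\al_k)$ or $\Om^k+\pi(\al_1,\al_2)$. Accordingly, let $t(\al)$ be $f(t(\al_1),\dots,t(\al_k))$ or $g(t(\al_1),t(\al_2))$.
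\item Suppose $\al=\vt_{i-1}\xi$ with $1\leq i<k$. Put $t(\al):=d_it(\xi)$.
\end{enumerate}
The terms $t(\al)$ are called \textbf{normal}.
\end{definition}

The ordinals to which this definition refers are again small. In the first case, $\mu\leq\nu<\al$ and $E(\mu)\cup E(\nu)=E(\al)$. In the second case, $\al_l<\al$ and $\bigcup_lE(\al_l)=E(\zeta)\setminus\{\Om\}$. In the third case, $K_j\xi=K_j\al$ for $j<i-1$ and $K_{i-1}\xi<\al$, while $\xi<\Theta^n_i$ by Lemma \ref{lem:theta}(3). The recursion terminates, because the first case lowers the ordinal without raising the nesting depth of collapsing functions, and the other cases lower this depth. An induction along the recursion shows, for normal $t$ and $1\leq i<k$,
\begin{equation}\label{eq:coeff}
K_{i-1}|t|=\{|u| : u\text{ is a maximal subterm of $t$ of level at most }i\}.
\end{equation}

\begin{definition}
Define $s\unlhd t$ by recursion on $s$. We always have $0\unlhd t$. If $c\neq0$ has level $i$, then $c(s_1,\dots,s_m)\unlhd t$ means that $t$ has an $i$-accessible subterm $c(t_1,\dots,t_m)$ such that, after permuting the $t_l$, we have $s_l\unlhd t_l$ for all $l$.
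\end{definition}

If $s\unlhd u$ and $u$ is $k$-accessible in $t$, then $s\unlhd t$. The next lemma follows Friedman's argument in \cite{Simpson}. Its version for unary terms in the $\vt_j$ is in \cite{RVW}.

\begin{lemma}\label{lem:gap}
If $s$ and $t$ are normal and $s\unlhd t$, then $|s|\leq|t|$.
\end{lemma}
\begin{proof}
We start with an observation. If $d_iu$ is $i$-accessible in a normal term $w$, then $|d_iu|$ is at most some element of $K_{i-1}|w|$. This follows from (\ref{eq:coeff}) and Lemma \ref{lem:theta}(1), applied to the successive symbols $d_i$ above $d_iu$. It implies $|d_iu|\leq|w|$, since either $|w|\geq\Om_i$ or $K_{i-1}|w|=E(|w|)$.

Now use induction on $s$. If $s$ has level $k$, then Lemma \ref{lem:mono} gives the claim. Let $s=d_is'$, and let $d_it'$ be $i$-accessible in $t$ with $s'\unlhd t'$. Then $|s'|\leq|t'|$. By (\ref{eq:coeff}), an element of $K_{i-1}|s'|$ is either below $\Om_{i-1}$ or equal to $|d_iu|$ for an $i$-accessible subterm $d_iu$ of $s'$. In the latter case, unfolding $s'\unlhd t'$ along the path to $d_iu$ gives an $i$-accessible subterm $d_iu'$ of $t'$ with $d_iu\unlhd d_iu'$. By the induction hypothesis and the observation, $|d_iu|\leq|d_iu'|<\vt_{i-1}|t'|$. Hence $K_{i-1}|s'|<|d_it'|$. Lemma \ref{lem:theta}(2) and the observation give $|s|\leq|d_it'|\leq|t|$.
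\end{proof}

Let $m_0:=0$ and $m_{b+1}:=g(m_b,m_b)$, so that $|m_b|=\lambda_b$. By Lemma \ref{lem:mono}, $m_b\unlhd t$ implies $\lambda_b\leq|t|$. Therefore
\begin{equation}\label{eq:marker}
m_b\unlhd m_{b'}\text{ implies }b\leq b',\qquad m_b\unlhd t\text{ with $t$ normal implies }b<n.
\end{equation}

\subsubsection{From terms to graphs}

We build graphs together with rooted tree-decompositions whose bags are cliques, and we identify nodes with their bags. A node with $k+1$ vertices is a \textbf{simplex}, and a node with $k$ vertices is a \textbf{facet}.

\begin{definition}
To \textbf{plant} a term $t$ on a facet $F$, take a new vertex $v$ and give $F$ the child $\sigma:=F\cup\{v\}$ with label $\ell(\sigma):=t$. Give $\sigma$ the $k$ children $\sigma\setminus\{x\}$ for $x\in F$. If $t\neq0$, continue as follows.
\begin{enumerate}
\item If $t=f(t_1,\dots,t_k)$, plant $t_l$ on the $l$-th of these children.
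\item If $t=g(t_1,t_2)$, plant both $t_1$ and $t_2$ on the first of them.
\item If $t=d_is$, give $\sigma$ a further child $B$. It consists of $i$ vertices of $\sigma$, among them $v$, and $k-i$ new vertices. We call $B$ a \textbf{base of index $i$}. Plant $s$ and two copies of $m_{n+k-i}$ on $B$.
\end{enumerate}
For normal $t$, the graph $G(t)\in\TW_k$ arises from a root facet, called a base of index $0$, by planting $t$ and two copies of $m_{n+k}$ on it.
\end{definition}

Deleting the edges above the bases cuts the decomposition tree into \textbf{blocks}. A block consists of its base and three branches: two \textbf{markers}, which come from the copies of $m_{n+k-i}$, and the \textbf{body}. Labels in a body are normal. The neighbours of a simplex $\sigma$ in its block are its $k+1$ subsets of size $k$, which we call the facets of $\sigma$. The labels at or below $\sigma$ in its block are the $k$-accessible subterms of $\ell(\sigma)$.

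\begin{lemma}\label{lem:rigid}
If $s$ and $t$ are normal and $G(s)$ is a minor of $G(t)$, then $s\unlhd t$.
\end{lemma}
\begin{proof}
Fix a model. For a node $N$ of $G(s)$, let $Z(N)$ be the set of nodes of $G(t)$ that meet the branch sets of all vertices in $N$. This is an intersection of pairwise intersecting subtrees, hence a non-empty subtree. Its edges have adhesion sets of size at least $k$, so it lies within one block.

For a simplex $\sigma$, the subtree $Z(\sigma)$ contains no facet. So it is a single simplex $\varphi\sigma$, which has exactly one vertex in each branch set of $\sigma$. In particular, $\varphi$ is injective, and the facets of $\sigma$ correspond bijectively to those of $\varphi\sigma$. If $F$ is a facet of $\sigma$, then $\varphi\sigma$ is a leaf of $Z(F)$, and its neighbour in $Z(F)$ is the corresponding facet. Moreover, every simplex has at most two neighbours in $Z(F)$. Indeed, if $k+1$ vertices meet $k$ disjoint sets, then there are at most two ways to omit one vertex without losing one of the sets.

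Call a simplex $\sigma$ with parent $F$ \textbf{upright} if the parent of $\varphi\sigma$ lies in $Z(F)$, that is, if $\varphi\sigma$ is not the top node of $Z(F)$.

\medskip
\noindent\textit{Claim 1. Let $\sigma$ be upright with label $c(s_1,\dots,s_m)$, where $c\in\{f,g\}$, and let $\sigma_l$ be the simplex planted for $s_l$. Then $\sigma_l$ is upright, and $\varphi\sigma_l$ lies below $\varphi\sigma$ in the same block. If $s_l\unlhd\ell(\varphi\sigma_l)$ for all $l$, then $\ell(\sigma)\unlhd\ell(\varphi\sigma)$.}

The parents of $\sigma$ and $\varphi\sigma$ correspond to each other. So a child $F$ of $\sigma$ corresponds to a child of $\varphi\sigma$, and $\varphi\sigma$ is the top node of $Z(F)$. This proves the first part. If $c=f$, then each of the $k\geq2$ children of $\varphi\sigma$ in its block has one $\varphi\sigma_l$ below it. Hence $\ell(\varphi\sigma)$ starts with $f$, and the terms $\ell(\varphi\sigma_l)$ are $k$-accessible in distinct arguments.

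If $c=g$, then $\varphi\sigma$, $\varphi\sigma_1$ and $\varphi\sigma_2$ are three distinct leaves of one tree $Z(F)$. The lowest common ancestor of the last two has three neighbours in $Z(F)$. So it is a facet with two children, and it is not a base. Its parent lies at or below $\varphi\sigma$ and has a label $g(t_1,t_2)$. Again the terms $\ell(\varphi\sigma_l)$ are $k$-accessible in distinct arguments. This proves Claim 1. By induction, we obtain $\ell(\sigma)\unlhd\ell(\varphi\sigma)$ for every upright simplex $\sigma$ in a marker.

\medskip
\noindent\textit{Claim 2. Let $B$ be a base of index $i$ in $G(s)$, and let $\tau$ be the top simplex of its body. Let the block containing $Z(B)$ have a base $B'$ of index $i'$. Then $Z(B)$ meets a marker and $i'\leq i$. If $i'=i$, then $\tau$ is upright and $\varphi\tau$ lies in the body of $B'$.}

Let $\tau_1,\tau_2$ be the top simplices of the markers on $B$. At most one of their images is the top node of $Z(B)$, so we may assume that $\tau_1$ is upright. Then $m_{n+k-i}\unlhd\ell(\varphi\tau_1)$. By (\ref{eq:marker}), $\varphi\tau_1$ lies in a marker and $i'\leq i$. If $i'=i$, then $\varphi\tau_1$ is the top simplex of that marker. Its parent $B'$ is then the top node of $Z(B)$, so $\tau_2$ and $\tau$ are upright as well. Hence $\varphi\tau_2$ is the top simplex of the other marker. Since $\varphi\tau_1$ and $\varphi\tau_2$ are leaves of $Z(B)$, the simplex $\varphi\tau$ lies in the body.

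\medskip
\noindent\textit{Claim 3. If $\sigma$ is upright and both $\sigma$ and $\varphi\sigma$ lie in bodies, then $\ell(\sigma)\unlhd\ell(\varphi\sigma)$.}

We use induction on $\ell(\sigma)$. By Claim 1, only the case $\ell(\sigma)=d_is'$ remains. Let $v$ be the new vertex of $\sigma$, let $B$ be the base attached to $\sigma$, and take $\tau$ and $B'$ as in Claim 2. As $\sigma$ is upright, the parent of $\varphi\sigma$ misses the branch set of $v$. Since $v\in B$, all of $Z(B)$ lies at or below $\varphi\sigma$. It meets a marker, whereas $\varphi\sigma$ lies in a body. So $B'$ lies below $\varphi\sigma$.

The $i$ branch sets of $\sigma\cap B$ meet all adhesion sets on the path from $\varphi\sigma$ to $Z(B)$. Hence every base on this path, including $B'$, has index at least $i$. By Claim 2, $B'$ has index exactly $i$. So the label of its parent is an $i$-accessible subterm $d_it'$ of $\ell(\varphi\sigma)$. Claim 2 and the induction hypothesis give $s'\unlhd\ell(\varphi\tau)$. Thus $s'\unlhd t'$, which proves Claim 3.

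\medskip
Finally, apply Claim 2 to the base of index $0$, and Claim 3 to the top simplex of its body. This gives $s\unlhd t$.
\end{proof}

\begin{corollary}\label{cor:lower}
$\Theta_0\leq o(\TW_k)$.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem:gap} and \ref{lem:rigid}, the map $\al\mapsto G(t(\al))$ is a quasi-embedding of $\Theta^n_0$ into $\TW_k$. As $n$ was arbitrary, Lemma \ref{lem:approx} gives the claim.
\end{proof}

\subsection{Upper bound}

\subsubsection{Linked terms}

From now on we use terms of a different kind. A term $t$ of level $i$ denotes an $i$-graph $[t]$.

\begin{definition}
For $1\leq i\leq k$, the symbols of level $i$ are the following.
\begin{enumerate}
\item There is a constant for each $i$-graph whose only vertices are its roots.
\item The binary symbol $+_i$ glues two $i$-graphs along their roots.
\item For each injection $\iota:\{1,\dots,j\}\to\{1,\dots,i\}$ with $1\leq j<i$ there is a \textbf{lift}. It takes a $j$-graph, moves its $l$-th root to position $\iota(l)$ and adds $i-j$ isolated roots.
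\item If $i<k$, the symbol $e_i$ takes an $(i+1)$-graph and makes its last root an ordinary vertex.
\item If $i=k$, the $k$-ary symbol $h$ takes $k$-graphs $G_1,\dots,G_k$. It creates roots $r_1,\dots,r_k$ and a further vertex $v$, and it identifies the roots of $G_l$ with $(r_1,\dots,r_{l-1},v,r_{l+1},\dots,r_k)$.
\end{enumerate}
\end{definition}

All these operations are monotone for rooted minors.

\begin{definition}
A term is \textbf{linked} if the following holds for every $i$ and every subterm $w$ of level $i$: if $u$ is an $i$-accessible subterm of $w$ of level $i$, then $[u]$ is a rooted minor of $[w]$. For linked terms, $s\leq t$ means that they have the same level, that $[s]$ is a rooted minor of $[t]$, and that $\lh(s)\leq\lh(t)$.
\end{definition}

Subterms of linked terms are linked. The quasi-order $\leq$ on linked terms has two properties.
\begin{itemize}
\item[(A)] If $s_l\leq t_l$ for all $l$, then $c(s_1,\dots,s_m)\leq c(t_1,\dots,t_m)$.
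\item[(B)] If $u$ and $t$ have level $i$ and $u$ is $i$-accessible in $t$, then $u\leq t$.
\end{itemize}
The \textbf{star} is the $k$-graph with one non-root vertex and an edge from it to each root.

\begin{lemma}\label{lem:code}
Every connected $G\in\TW_k$ is the underlying graph of $[t]$ for a linked term $t$ of level $1$. We can choose $t$ such that the star is a rooted minor of $[u]$ for every subterm $u$ that starts with $h$.
\end{lemma}
\begin{proof}
Take a decomposition as in Theorem \ref{thm:thomas} and choose a root. For a vertex $v$, let $\hat v$ be the highest node whose bag contains $v$. Order the vertices linearly such that $v<w$ whenever $\hat v$ lies strictly above $\hat w$. The \textbf{piece} $C_v$ is the component of $v$ in the graph induced on $\{w:w\geq v\}$. The components of $C_v\setminus\{v\}$ are pieces, which we call the children of $C_v$. Write $N(C)$ for the set of neighbours of $C$ outside $C$. A child $D$ of $C_v$ satisfies $v\in N(D)\subseteq N(C_v)\cup\{v\}$.

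The nodes that meet $C_v$ form a subtree with top node $\hat v$. Every vertex of $N(C_v)$ occurs in this subtree and precedes $v$, so it lies in the bag at $\hat v$. In particular, $|N(C_v)|\leq k$. For a piece $C$, let $G_C$ be the graph on $C\cup N(C)$ formed by the edges with an end in $C$. Its set of roots is $N(C)$.

\medskip
\noindent\textit{Claim. Let $D\subseteq C$ be pieces with $|N(C)|=|N(D)|=i$, and suppose that all pieces between them have at least $i$ neighbours. For every ordering of $N(C)$ there is an ordering of $N(D)$ that makes $G_D$ a rooted minor of $G_C$.}

Write $C=C_v$ and $D=C_w$. Suppose that an edge between $\hat v$ and $\hat w$ has an adhesion set $A$ with $|A|<i$. Let $W$ consist of the vertices $x$ such that $\hat x$ lies below this edge. Then $D\subseteq W$ and $N(W)\subseteq A$, and the vertices of $A\cup\{v\}$ precede those of $W$. Hence the component of $W$ that contains $D$ is a piece inside $C$ with fewer than $i$ neighbours, a contradiction. So Theorem \ref{thm:thomas} gives $i$ disjoint $N(C)$--$N(D)$ paths. Each meets these two sets only in its ends, so it lies in $G_C$ and avoids $D$. Using the paths as branch sets for the roots proves the claim.

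\medskip
For every piece $C=C_v\neq V(G)$ we define an ordering of $N(C)$ and a term $t_C$ with $[t_C]=G_C$. Let $i:=|N(C)|$.

If $i<k$, put $t_C:=e_i(w)$, where $w$ is a sum of level $i+1$ with root sequence $(N(C),v)$. Its summands are the constant for the edges between $v$ and $N(C)$, and the terms $t_D$ for the children $D$. Here $t_D$ is lifted if $|N(D)|\leq i$. For $C=V(G)$ the same sum $w$ has level $1$, and it is the required term $t$.

If $i=k$ and $N(C)=(r_1,\dots,r_k)$, put $t_C:=h(w_1,\dots,w_k)$. Here we allot each child $D$ to an index $l$ with $r_l\notin N(D)$, and each edge $vr_a$ to an index $l\neq a$. The term $w_l$ is the sum of the constant for the edges allotted to $l$ and of the terms $t_D$, lifted if necessary, for the children allotted to $l$.

The orderings are chosen from the top down. If $t_D$ is not lifted, then $N(D)$ inherits the ordering of the sum in which $t_D$ occurs. Suppose that $t_D$ is lifted, and let $j:=|N(D)|$. Then the parent of $D$ has at least $j$ neighbours. From a piece to its parent the number of neighbours drops by at most one. So there is a smallest piece $C\supsetneq D$ with exactly $j$ neighbours, and all pieces strictly between them have more. We order $N(D)$ by the claim for $C$ and $D$, and choose the lift accordingly.

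To see that $t$ is linked, it suffices to consider subterms $w$ and $u$ of level $i$ such that all subterms strictly between them have level greater than $i$. If $w$ starts with $+_i$, then $u$ is an argument of $w$, and $[u]$ is a subgraph with the same roots. If $w=t_C$ starts with $e_i$, then $u$ is a lifted term $t_D$, and $N(D)$ was ordered with respect to $C$. If $w=t_C$ starts with $h$, then $u$ is some $w_l$. There is a path from $r_l$ to $v$ whose inner vertices, if any, lie in one child adjacent to $r_l$. That child is not allotted to $l$, so this path can serve as the branch set of the $l$-th root of $[w_l]$. Finally, in the last case we obtain the star by contracting $C$.
\end{proof}

\subsubsection{Expressions and their ranks}

We describe sets of linked terms by nested fixed points. Linear fixed points of level $k$ get a separate notation. This is what allows us to collapse with $\chi$.

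\begin{definition}
For $1\leq i\leq k$, an \textbf{$i$-rule} has the form $c(A_1,\dots,A_m)$, where $c$ is a symbol of level $i$ and the $A_l$ are $i$-expressions. The \textbf{degree} of a $k$-rule is the number of its arguments that equal $X_k$. For $0\leq j\leq k$, the \textbf{$j$-expressions} are the following.
\begin{enumerate}
\item The variables $X_i$ with $1\leq i\leq j$.
\item The expressions $\mu X_i.\cP$, where $1\leq i\leq\min(j+1,k)$ and $\cP$ is a finite set of $i$-rules. If $i=k$, some rule in $\cP$ must have degree at least $2$.
\item If $j\geq k-1$, the \textbf{strings} $Y_1\ldots Y_mP$. Here $P$ is a $k$-rule of degree $0$. Each $Y_l$ is either a $k$-rule of degree $1$, or $\cC^*$ for a finite set $\cC$ of such rules.
\end{enumerate}
\end{definition}

Every $k$-expression other than $X_k$ is a $(k-1)$-expression.

A \textbf{valuation} $\rho$ assigns to each $X_i$ a set $\rho_i=\sem{X_i}\rho$ of linked terms of level $i$. The set $\sem{c(A_1,\dots,A_m)}\rho$ consists of the linked terms $c(t_1,\dots,t_m)$ with $t_l\in\sem{A_l}\rho$. A finite set of rules or expressions denotes the union. The set $\sem{\mu X_i.\cP}\rho$ is the least fixed point of $U\mapsto\sem{\cP}\rho[i\mapsto U]$. A rule $C$ of degree $1$ acts on sets by $U\mapsto\sem{C}\rho[k\mapsto U]$, and $\cC^*$ closes a set under the members of $\cC$. A string denotes the result of applying $Y_m,\dots,Y_1$ in turn to $\sem{P}\rho$.

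The meaning of a $j$-expression is monotone in $\rho$ and depends only on $\rho_1,\dots,\rho_j$. All symbols above a free occurrence of $X_i$ have level at least $i$. So (B) gives the following.
\begin{itemize}
\item[(C)] If $P$ is an $i$-rule and $t\in\sem{P}\rho$, then this remains true when $\rho_i$ is replaced by $\{u\in\rho_i: u\leq t\text{ and }\lh(u)<\lh(t)\}$.
\end{itemize}

\begin{definition}
Define the \textbf{rank} by $r(X_i):=\Om_i$ and $r(c(A_1,\dots,A_m)):=\bigoplus_l r(A_l)$. With $\|\cP\|:=1\oplus\bigoplus_{P\in\cP}\om^{r(P)}$, put
\[
r(\mu X_i.\cP):=\begin{cases}\vt_{i-1}\|\cP\| & \text{if } i<k,\\ \chi\|\cP\| & \text{if } i=k.\end{cases}
\]
For a rule $C$ of degree $1$, let $r'(C)$ be the natural sum of the ranks of its arguments other than $X_k$. Let $r'(\cC^*):=\om^{\be+1}$, where $\be=\bigoplus_{C\in\cC}\om^{r'(C)}$. Put $r(Y_1\ldots Y_mP):=r'(Y_1)\oplus\dots\oplus r'(Y_m)\oplus r(P)$.
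\end{definition}

By induction, a $j$-expression has its rank in $O\cap\Om_{j+1}$. A $k$-rule $P$ of degree $d$ satisfies $\Om^d\leq\om^{r(P)}<\Om^{d+1}$. So all collapsing functions are applied within their domains. The summand $1$ ensures $\Om_{i-1}<r(\mu X_i.\cP)<\Om_i$.

\begin{definition}
A \textbf{bound} of length $j$ is a sequence $\vec\ga=(\ga_0,\dots,\ga_{j-1})$ of $\eps$-numbers with $\Om_l<\ga_l<\Om_{l+1}$. An expression or rule $A$ is \textbf{$\vec\ga$-bounded} if $K_lr(A)<\ga_l$ for all $l<j$.
\end{definition}

Variables are always $\vec\ga$-bounded. A rule is $\vec\ga$-bounded iff its arguments are, and a string is $\vec\ga$-bounded iff its rules are. For $l<i-1$ we have $K_lr(\mu X_i.\cP)=\bigcup_{P\in\cP}K_lr(P)$. For an $l$-expression $A$, the condition $K_lr(A)<\ga_l$ simply says $r(A)<\ga_l$.

\begin{lemma}\label{lem:left}
Let $\vec\ga$ be a bound of length $j$, let $A$ be a $\vec\ga$-bounded $j$-expression, and let $a\in\sem{A}\rho$. Assume:
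\begin{itemize}
\item[$(*)$] For $1\leq i\leq j$ and $x\in\rho_i$ with $\lh(x)\leq\lh(a)$, there is a finite set $\cR$ of $\vec\ga$-bounded $(i-1)$-expressions with $L_{\rho_i}(x)\subseteq\sem{\cR}\rho$.
\end{itemize}
Then there is a finite set $\cR$ of $\vec\ga$-bounded $j$-expressions of rank below $r(A)$ such that $L_{\sem{A}\rho}(a)\subseteq\sem{\cR}\rho$.
\end{lemma}
\begin{proof}
We use induction on $\lh(a)$, for all other data simultaneously. If $A$ is a $(j-1)$-expression, then we may drop the last entry of $\vec\ga$, because ranks below $r(A)$ are below $\ga_{j-1}$. So we assume that $j$ is minimal.

\medskip
\noindent\textit{Case 1: $A=X_j$.} The claim follows from $(*)$, since $(j-1)$-expressions have rank below $\Om_j$.

\medskip
\noindent\textit{Case 2: $A=\mu X_i.\cP$ with $i=j+1$.} Put
\[S:=L_{\sem{A}\rho}(a),\qquad \rho':=\rho[i\mapsto S],\qquad \vec\ga\,':=(\ga_0,\dots,\ga_{j-1},r(A)).\]
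All rules in $\cP$ are $\vec\ga\,'$-bounded by Lemma \ref{lem:theta}(1). The set $S$ is downward closed in $\sem{A}\rho$ and contains all its members that are shorter than $a$. So (C) gives $S\subseteq\sem{\cP}\rho'$, and also $a\in\sem{P}\rho'$ for some $P\in\cP$. Write $P=c(A_1,\dots,A_m)$ and $a=c(a_1,\dots,a_m)$.

Condition $(*)$ holds for $\rho'$, $\vec\ga\,'$ and all $x$ shorter than $a$. For $X_1,\dots,X_j$ it is inherited, as the expressions involved do not depend on $\rho_i$ and have rank below $\Om_j<r(A)$. For $X_i$ it is the induction hypothesis for $A$ and $x$. We can therefore apply the induction hypothesis to $A_l$, $a_l$, $\rho'$ and $\vec\ga\,'$, which gives a set $\cR_l$. Let $P^a$ consist of the rules that arise from $P$ by replacing one argument $A_l$ by a member of $\cR_l$. These rules are $\vec\ga\,'$-bounded and have rank below $r(P)$. By (A), every $t\in\sem{P}\rho'$ with $a\not\leq t$ lies in $\sem{P^a}\rho'$.

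Put $\cP':=(\cP\setminus\{P\})\cup P^a$. Then $\|\cP'\|<\|\cP\|$, $K_j\|\cP'\|<r(A)$ and $S\subseteq\sem{\cP'}\rho'$. By (C) and induction on the length of terms, $S$ is contained in the least fixed point of $U\mapsto\sem{\cP'}\rho[i\mapsto U]$.

If $i<k$ or $\cP'$ has a rule of degree at least $2$, take $\cR:=\{\mu X_i.\cP'\}$. This expression is $\vec\ga$-bounded, and its rank is below $r(A)$ by Lemma \ref{lem:theta}(2). Otherwise, let $\cC$ be the set of rules of degree $1$ in $\cP'$. Let $\cR$ consist of the strings $\cC^*P'$, where $P'\in\cP'$ has degree $0$. These strings cover the fixed point. They are $\vec\ga\,'$-bounded $(k-1)$-expressions, so their ranks are below $r(A)$.

\medskip
\noindent\textit{Case 3: $A=Y_1\ldots Y_mP$ and $j=k-1$.} A \textbf{context} of a rule $C=c(A_1,\dots,X_k,\dots,A_q)$ of degree $1$ has the form $c(t_1,\dots,\square,\dots,t_q)$ with $t_l\in\sem{A_l}\rho$. Contexts with the same symbol and the same position of $\square$ are compared componentwise, and other contexts are incomparable.

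The members of $\sem{A}\rho$ are the linked terms $w_1[\dots w_m[b]\dots]$, where $b\in\sem{P}\rho$ and $w_l$ is a context of $Y_l$. If $Y_l=\cC^*$, then $w_l$ is instead a finite sequence of contexts of members of $\cC$. Fix such a decomposition of $a$. Suppose that a decomposition of $t$ dominates it in every component, with the Higman ordering on sequences. Then $a\leq t$ by (A) and (B). So if $a\not\leq t$, domination fails in some component. We let $\cR$ consist of all strings that arise from $A$ by one of the following replacements.
\begin{itemize}
\item For the component $b$, replace $P$ by a member of $P^b$. This set is obtained as in Case 2, by applying the induction hypothesis with $\rho$ and $\vec\ga$ to the arguments of $b$.
\item For a context $x$ of $Y_l=C$, replace $C$ by a member of $C^x$. This set is obtained in the same way from the arguments other than $X_k$. Its members have degree $1$ and a smaller $r'$, and they cover the contexts of $C$ that do not dominate $x$.
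\item For a sequence $x_1\ldots x_p$ belonging to $Y_l=\cC^*$, choose $C_q\in\cC$ with context $x_q$ and put $\cC_q:=(\cC\setminus\{C_q\})\cup C_q^{x_q}$. Replace $\cC^*$ by
\[\cC_1^*\,D_1\,\cC_2^*\,D_2\ldots D_{q-1}\,\cC_q^*\qquad(1\leq q\leq p,\ D_1,\dots,D_{q-1}\in\cC).\]
Greedy matching from the left shows that this covers all sequences that do not dominate $x_1\ldots x_p$. Every factor has $r'$ below $r'(\cC^*)$. The same holds for the natural sum, because $r'(\cC^*)$ is a power of $\om$.
\end{itemize}
Each replacement lowers the rank and preserves $\vec\ga$-boundedness.
\end{proof}

\begin{corollary}\label{cor:rank}
For every $0$-expression $A$, the set $\sem{A}$ is a wqo with $o(\sem{A})\leq\om^{r(A)}$.
\end{corollary}
\begin{proof}
Condition $(*)$ is empty for $j=0$. So the claim follows by induction on $r(A)$ from Lemma \ref{lem:left} and Theorem \ref{thm:wqo}.
\end{proof}

\subsubsection{Excluding a graph}

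A \textbf{pattern} is a term over $+_k$, $h$ and a new constant $\circ$. For a term $t$ of level $k$, we always put $\circ\sqsubseteq t$. We put $c(p_1,\dots,p_m)\sqsubseteq t$ if $t$ has a $k$-accessible subterm $c(t_1,\dots,t_m)$ with $p_l\sqsubseteq t_l$ for all $l$. A term \textbf{avoids} $p$ if it has no subterm $u$ of level $k$ with $p\sqsubseteq u$.

\begin{lemma}\label{lem:avoid}
For every pattern $p\neq\circ$, the linked terms of level $1$ that avoid $p$ form a wqo of maximal order type below $\Theta_0$.
\end{lemma}
\begin{proof}
In this proof, \emph{bounded} refers to the bound $(\Theta_0,\dots,\Theta_{k-1})$. For each symbol $c\neq e_i$ of level $i$, take the rule whose arguments are the variables for the levels of the arguments of $c$. Let $\cP_i$ be the set of these rules. A valuation $\rho$ \textbf{supports} a term $t$ of level $i$ if every maximal subterm of $t$ of level below $i$ belongs to $\rho_1\cup\dots\cup\rho_{i-1}$.

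Put $\cR_\circ:=\emptyset$. For $p=c(p_1,\dots,p_m)$, let $\cP$ arise from $\cP_k$ by replacing the rule $c(X_k,\dots,X_k)$ by the rules $c(X_k,\dots,A,\dots,X_k)$, where $1\leq l\leq m$ and $A\in\cR_{p_l}$ stands in position $l$. Put $\cR_p:=\{\mu X_k.\cP\}$. This is an expression, since one of the two rules for $+_k$ and $h$ is left unchanged. By induction on $p$ and side induction on $t$, we have $t\in\sem{\cR_p}\rho$ whenever $t$ is linked of level $k$, $p\not\sqsubseteq t$, and $\rho$ supports $t$.

We claim that $\|\cP\|<\Om^k+\Om^2$. If $c$ is $+_k$, then the rule for $h$ contributes $\Om^k$, and all other rules have degree at most $1$. If $c=h$ and $k=2$, the same holds with the two symbols exchanged. If $c=h$ and $k\geq3$, then all rules have degree less than $k$. This proves the claim. By Lemma \ref{lem:theta}(2) and induction on $p$, the expression $\mu X_k.\cP$ is bounded.

Now let $M_k$ be the member of $\cR_p$, and put
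\[M_i:=\mu X_i.\,(\cP_i\cup\{e_i(M_{i+1})\})\qquad(1\leq i<k).\]
Then $M_i$ is an $(i-1)$-expression. If $M_{i+1}$ is bounded, then $\xi:=\|\cP_i\cup\{e_i(M_{i+1})\}\|$ satisfies $\xi<\Theta_i$ and $K_l\xi<\Theta_l$ for $l<i$. So $M_i$ is bounded by Lemma \ref{lem:theta}(2). In particular, $r(M_1)<\Theta_0$.

Finally, $t\in\sem{M_i}\rho$ whenever $t$ is linked of level $i$, avoids $p$ and is supported by $\rho$. We know this for $i=k$, and proceed by downward induction on $i$ and side induction on $t$. The only case to check is $t=e_i(t')$. There the side induction hypothesis shows that $\rho[i\mapsto\sem{M_i}\rho]$ supports $t'$, so the main induction hypothesis applies to $t'$. For $i=1$, all terms in question lie in $\sem{M_1}$, and Corollary \ref{cor:rank} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:upper}
$o(\TW_k)\leq\Theta_0$.
\end{corollary}
\begin{proof}
Consider the patterns built from $q:=h(\circ,\dots,\circ)$ by $+_k$ and $h$. Let $[q]$ be the star, and define $[p]$ for the other such patterns by the two graph operations. If $u$ is a subterm of level $k$ of a term from Lemma \ref{lem:code} and $p\sqsubseteq u$, then $[p]$ is a rooted minor of $[u]$. This follows by induction on $p$, because $u$ is linked and the operations are monotone.

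The sum of $k$ stars has the complete graph on the roots as a rooted minor. Every $k$-tree, rooted at its initial clique, arises from this complete graph by $+_k$ and $h$. Hence every $H\in\TW_k$ is a minor of some $[p]$.

If a connected $G\in\TW_k$ does not have $H$ as a minor, then its term from Lemma \ref{lem:code} avoids $p$. Passing from graphs to their terms is a quasi-embedding. By Lemma \ref{lem:avoid}, these connected graphs form a wqo $Q$ with $o(Q)<\Theta_0$. Listing components quasi-embeds the left set of $H$ into $Q^*$, and $o(Q^*)<\Theta_0$ because $\Theta_0$ is an $\eps$-number. Theorem \ref{thm:wqo}(1) gives the claim.
\end{proof}

Corollaries \ref{cor:lower} and \ref{cor:upper} combine to our main result.

\begin{theorem}\label{thm:main}
We have $o(\TW_2)=\vt_0\vt_1(\Om_2^2)$, and for every $k\geq3$,
\[o(\TW_k)=\vt_0\vt_1\ldots\vt_{k-1}(\Om_k^k+\Om_k^2).\]
\end{theorem}

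\section{Series-parallel graphs and bar induction}

The class $\TW_2$ consists of the series-parallel graphs, that is, of the graphs that do not have the complete graph on four vertices as a minor. Below $\eps_{\Om_1+1}=\vt_11$, our function $\vt_0$ is the $\vt$-function of \cite{RW}. The supremum of its values there is the Howard-Bachmann ordinal. This is the proof-theoretic ordinal of $\mathsf{ACA}_0$ with the full scheme $\mathsf{BI}$ of bar induction: every primitive recursive well-order that is provably well-founded in this theory has a smaller order type (see \cite{BFPS}).

\begin{corollary}
$\mathsf{ACA}_0+\mathsf{BI}$ does not prove that the series-parallel graphs are well-quasi-ordered by the minor relation.
\end{corollary}
\begin{proof}
The Howard-Bachmann ordinal is at most $\vt_0\vt_11$. By Lemma \ref{lem:theta}(2) and Theorem \ref{thm:main}, this is less than $o(\TW_2)$. The tree of finite bad sequences in $\TW_2$ is primitive recursive, and its Kleene-Brouwer ordering has order type at least $o(\TW_2)$. In $\mathsf{ACA}_0$, the statement that $\TW_2$ is a wqo implies that this ordering is well-founded.
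\end{proof}

We have not formalized the two bounds in second order arithmetic. We expect that doing so shows, over $\mathsf{ACA}_0$ and for each $k$, that $\TW_k$ is a wqo if and only if the notation system for $o(\TW_k)$ is well-founded.

\medskip
\noindent\textit{Note to Section 5.} The supremum that defines the Howard-Bachmann ordinal is taken only over the arguments $\xi<\eps_{\Om_1+1}$ with $K_0\xi=\emptyset$, such as the finite towers $\Om_1,\Om_1^{\Om_1},\dots$. By Lemma \ref{lem:theta}(2), each of these values $\vt_0\xi$ is below $\vt_0\vt_11$.

\end{document}
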